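\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}

\title[A short proof of phase space contraction]{A short proof of phase space contraction for degenerately damped random splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

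\begin{document}

\begin{abstract}
A forced system which is damped in only a few directions can reach a steady state only if its nonlinearity carries energy to those directions. Herzog and Mattingly proved Lyapunov bounds expressing this transfer for random splittings of the Galerkin Euler equations and of the Lorenz '96 model. We give short, self-contained proofs of both bounds. The analysis of the Euler triads by elliptic functions is replaced by one application of the mean value theorem. The proofs work for every mean step size, and they show that the Lorenz '96 chain contracts after two steps in every dimension.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

In many models of fluids, the nonlinearity conserves a norm, a force increases it, and damping decreases it in a small number of directions only. Such a system has a statistical steady state if the nonlinearity feeds the damped directions quickly enough. This is hard to verify, because the conservative dynamics usually has undamped equilibria of arbitrarily large norm. For stochastic differential equations, sufficient conditions were found by Bedrossian and Liss~\cite{BL} and, for generic nonlinearities, by Bedrossian, Blumenthal, Callis and Liss~\cite{BBCL}.

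The random splittings of Agazzi, Mattingly and Melikechi~\cite{AMM1,AMM2} give another setting for the question. The equation is cut into elementary interactions, which are run one at a time for random durations. Herzog and Mattingly~\cite{HM} showed that a bounded number of damped modes then suffices, however large the dimension. Writing $\mathcal{P}_n$ for the $n$-step transition operator, $\mathcal{P}=\mathcal{P}_1$ and $H(x)=|x|+1$, they proved
\begin{align}\label{eqn:intro}
\mathcal{P}H-H\leq -\frac{cH}{\log\max\{H,2\}}+C
\qquad\text{and}\qquad
\mathcal{P}_{d+1}H\leq \alpha H+f,\quad \alpha<1,
\end{align}
for the Galerkin Euler equations and for the $d$-dimensional Lorenz '96 model, respectively. Stationary distributions and moments of return times follow by standard arguments; see \cite[Section 2]{HM}. (Section numbers refer to the arXiv version.)

The purpose of this paper is to prove \eqref{eqn:intro} by elementary means. The main difficulty is the Euler triad, which after scaling is the spinning top
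\begin{align}\label{eqn:top}
\dot x=yz,\qquad \dot y=-xz,\qquad \dot z=xy.
\end{align}
One has to show that a large $y$ makes $x$ large for a fraction of time at least of order $1/\log H$. In \cite{HM} this is done by solving \eqref{eqn:top} in Jacobi elliptic functions, in four cases, and using the asymptotics of the period near the separatrix. We use only the identities
\begin{align*}
\frac{d}{dt}\log|x+z|=y,\qquad (x+z)(x-z)=\text{const}.
\end{align*}
If the constant is bounded away from zero, the second identity confines $\log|x+z|$ to an interval of length $O(\log H)$. By the first, $|y|$ can then stay of order $H$ only for a time $O(H^{-1}\log H)$. Since $x^2+y^2$ is conserved, $x$ becomes large whenever $y$ drops.

The rest of the proof also shortens. A sublevel bound for quadratic polynomials replaces the case analysis of the forcing. One operator inequality replaces the bookkeeping of entrance events. For Lorenz '96, a single sweep of rotations replaces the induction over regions of phase space. We obtain both bounds for all mean step sizes $h>0$, and the second with $\mathcal{P}_2$ in place of $\mathcal{P}_{d+1}$.

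The overall plan is that of \cite{HM}: use the force to leave a degenerate set, use a favorable ordering of the interactions to reach a damped mode, and then damp. The triads used for Euler and the non-resonance condition also come from \cite{HM}. The time scale $H^{-1}\log H$ and the fraction $1/\log H$ appear as well in \cite{BBCL}, through exit times from hyperbolic equilibria. The first integrals of the top are classical, and $\log|x+z|$ is essentially the hyperbolic angle used in one of its reductions to a pendulum; see, for example, \cite{CGL}. The polynomial sublevel bound is standard. No result from these papers is used in the proofs below.

\vspace{1ex}
\noindent\textbf{Paper Organization: }
Section~\ref{sec:general} defines random splittings and collects the tools common to both models. Section~\ref{sec:lor} treats Lorenz '96. Section~\ref{sec:euler}, which does not depend on Section~\ref{sec:lor}, treats the Euler equations.

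\section{General Results for Random Splittings}
\label{sec:general}

\subsection{Notation}
Consider $m$ smooth, complete vector fields $V_i$ on $\R^d$, with flows $\varphi^i_t$. Fix $h>0$ and let $\tau,\tau_1,\tau_2,\ldots$ be independent exponential random variables of mean $h$. A \emph{word} is a possibly empty sequence $w=(i_1,\ldots,i_k)$ of \emph{distinct} labels. We put
\begin{align*}
\Phi^w=\varphi^{i_k}_{\tau_k}\circ\cdots\circ\varphi^{i_1}_{\tau_1},\qquad P_wg(x)=\E\, g(\Phi^w(x)),
\end{align*}
so that $P_w=P_{i_1}\cdots P_{i_k}$. In one step, the \emph{random splitting} follows each field once, in a uniformly random order. Its transition operators are therefore
\begin{align*}
\mathcal{P}=\frac{1}{m!}\sum_{w\text{ of length }m}P_w,\qquad \mathcal{P}_n=\mathcal{P}^n.
\end{align*}
Throughout, $H(x)=|x|+1$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on the dimension, on $h$, and on the fixed forcing and damping coefficients, but never on the initial state.

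\subsection{Partial dissipation}
Both models have the following structure.

\begin{assumption}\label{ass:gen}
For some $B\geq0$, every flow satisfies $|\varphi^i_t(x)|\leq|x|+Bt$ for all $x\in\R^d$ and $t\geq0$. One of the fields is $V_\star(x)=-\Lambda x+\beta$, where $\Lambda\neq0$ is a nonnegative diagonal matrix and $|\beta|\leq B$.
\end{assumption}

Let $\Pi$ be the orthogonal projection onto the range of $\Lambda$, and set
\begin{align*}
\Gamma(x)=|\Pi x|^2/|x|,\qquad \Gamma(0)=0.
\end{align*}

\begin{proposition}\label{prop:drift}
Under Assumption~\ref{ass:gen} there is $\kappa>0$ such that, for every word $w$ not containing $\star$,
\begin{align}\label{eqn:drift}
\mathcal{P}H\leq H+mBh-\kappa P_w\Gamma.
\end{align}
\end{proposition}

\begin{proof}
Let $\lambda$ be the smallest positive entry of $\Lambda$. Then $|e^{-t\Lambda}x|^2\leq|x|^2-(1-e^{-2\lambda t})|\Pi x|^2$, and hence
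\begin{align*}
|\varphi^\star_t(x)|\leq|e^{-t\Lambda}x|+Bt\leq|x|-\tfrac12(1-e^{-2\lambda t})\Gamma(x)+Bt.
\end{align*}
Thus $P_\star H\leq H+Bh-\kappa_0\Gamma$ with $\kappa_0=\lambda h/(1+2\lambda h)$. Also $P_iH\leq H+Bh$ for every $i$. These operators preserve inequalities and constants, so $P_vH\leq H+mBh$ for every word $v$ of length $m$. If $v$ begins with $(w,\star)$, we have the better bound $P_vH\leq H+mBh-\kappa_0P_w\Gamma$. Averaging over $v$ gives \eqref{eqn:drift} with $\kappa=\kappa_0/m!$.
\end{proof}

Since \eqref{eqn:drift} holds pointwise for every $w$, we are free to choose $w$ according to the initial state.

\subsection{Sampling at an exponential time}
The next lemma turns fractions of time into probabilities.

\begin{lemma}\label{lem:window}
Let $p,T>0$. If a Borel set $E$ meets every interval of length $T$ in $[0,\infty)$ in measure at least $pT$, then $\PP(\tau\in E)\geq pe^{-T/h}$.
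\end{lemma}

\begin{proof}
On $I_n=[nT,(n+1)T)$ the density of $\tau$ varies by a factor of at most $e^{T/h}$. So $\PP(\tau\in E\cap I_n)\geq pe^{-T/h}\,\PP(\tau\in I_n)$. Sum over $n\geq0$.
\end{proof}

\begin{lemma}[Energy transfer in a rotation]\label{lem:rot}
If $(x_t,y_t)$ rotates about the origin, in either direction, with constant angular speed $\omega\geq\epsilon>0$, then
\begin{align*}
\PP\big(|x_\tau|\geq\tfrac12|y_0|\big)\geq\tfrac23e^{-\pi/(h\epsilon)}.
\end{align*}
\end{lemma}

\begin{proof}
We have $x_t=r\cos(\omega t+\theta)$ with $r\geq|y_0|$. Hence $|x_t|\geq r/2$ on at least two thirds of every interval of length $\pi/\omega$, and Lemma~\ref{lem:window} applies.
\end{proof}

\section{The Lorenz '96 Splitting}
\label{sec:lor}

Let $d\geq4$, take indices modulo $d$, and fix $\beta\in\R^d$ with every $\beta_i\neq0$. The splitting consists of the $m=d+1$ fields
\begin{align*}
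V_i(x)=x_{i-1}(x_{i+1}e_i-x_ie_{i+1}),\quad i=1,\ldots,d,\qquad V_\star(x)=-x_1e_1+\beta.
\end{align*}
Their sum is the forced Lorenz '96 field with damping on the first mode only. The flow of $V_i$ rotates $(x_i,x_{i+1})$ with angular speed $|x_{i-1}|$ and fixes the other coordinates. Assumption~\ref{ass:gen} therefore holds with $B=|\beta|$ and $\Pi x=x_1e_1$.

\begin{theorem}\label{thm:lor}
For every $h>0$ and $n\geq2$ there are $\alpha\in(0,1)$ and $f>0$ such that $\mathcal{P}_nH\leq\alpha H+f$ on $\R^d$.
\end{theorem}

The case $n=d+1$ with $h$ small is the Lorenz '96 theorem of \cite[Section 3.2]{HM}.

\begin{proof}
Let $\epsilon=\min\{1/2,h/(16d)\}\min_i|\beta_i|$ and
\begin{align*}
G=\{x:\ |x_i|\geq\epsilon\text{ for all }i\},\qquad g(x)=|x|\mathbf{1}_G(x).
\end{align*}

\emph{Step 1} (The first cycle reaches $G$). Each coordinate of $\varphi^\star_t(x)$ is monotone in $t$, and the $i$th has speed at least $|\beta_i|/2$ while it lies in $[-\epsilon,\epsilon]$. It thus spends a time at most $4\epsilon/|\beta_i|\leq h/(4d)$ there. The density of $\tau$ is at most $1/h$, so $\PP(\varphi^\star_\tau(x)\notin G)\leq1/4$. Moreover $\PP(\tau\leq h)>1/2$, and on this event $|\varphi^\star_\tau(x)|\geq e^{-h}|x|-Bh$. It follows that $P_\star g(x)\geq\frac14(e^{-h}|x|-Bh)$. Since $V_1,\ldots,V_d$ conserve the norm,
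\begin{align}\label{eqn:lor1}
\mathcal{P}g\geq\frac1{m!}P_1\cdots P_dP_\star g\geq cH-C.
\end{align}

\emph{Step 2} (The second cycle dissipates). Let $x\in G$ and pick $j\in\{1,\ldots,d\}$ with $|x_j|\geq|x|/\sqrt d$. Take $w$ empty if $j=1$, take $w=(d)$ if $j=d$, and take $w=(j-1,j-2,\ldots,1)$ otherwise. When $V_i$ is run in this word, the coordinate of index $i-1$ still has its initial value, so the angular speed is at least $\epsilon$. Applying Lemma~\ref{lem:rot} conditionally at each letter, we get $|\Pi\Phi^w(x)|\geq2^{-d}|x_j|$ with probability at least $c$. As $|\Phi^w(x)|=|x|$, this gives $P_w\Gamma(x)\geq c|x|$. By Proposition~\ref{prop:drift},
\begin{align}\label{eqn:lor2}
\mathcal{P}H\leq H+C-cg\quad\text{on }\R^d.
\end{align}

Now apply $\mathcal{P}$ to \eqref{eqn:lor2} and use \eqref{eqn:lor1}. This yields $\mathcal{P}_2H\leq(1-c)H+C$, where we may take $c<1$. For $n>2$, apply $\mathcal{P}_{n-2}$ to this bound and use $\mathcal{P}H\leq H+C$.
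\end{proof}

\begin{remark}
Two steps are necessary. The point $Re_3$ is a zero of $V_1,\ldots,V_d$, so for any ordering the flow of $V_\star$ starts from $Re_3$, and the later flows conserve the norm. Hence $\mathcal{P}H(Re_3)\geq H(Re_3)-Bh$ for all $R>0$.
\end{remark}

\section{The Galerkin Euler Splitting}
\label{sec:euler}

We recall the model of \cite[Section 5]{HM}. Let $N\geq4$, $\ZZ^2=\{0,\ldots,N\}^2\setminus\{(0,0)\}$ and $d=2N(N+2)$. Points of $\R^d$ are written $q=(a_\bj,b_\bj)_{\bj\in\ZZ^2}$. With $\bl^\perp=(l_2,-l_1)$, put
\begin{align*}
\theta_{\bk\bl}=\frac{\bk\cdot\bl^\perp}{4\pi}\Big(\frac1{|\bk|^2}-\frac1{|\bl|^2}\Big),\qquad
\mathscr{I}=\{(\bj,\bk,\bl)\in(\ZZ^2)^3:\ \bl=\bj+\bk,\ \bj\cdot\bk^\perp\neq0\}.
\end{align*}
For $(\bj,\bk,\bl)\in\mathscr{I}$, let $(X,Y,Z)$ be one of the coordinate triples
\begin{align*}
(a_\bj,a_\bk,a_\bl),\qquad(a_\bj,b_\bk,b_\bl),\qquad(b_\bj,a_\bk,b_\bl),\qquad(b_\bj,b_\bk,a_\bl).
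\end{align*}
For the first three, the \emph{triad} $V_{XYZ}$ is the vector field of the system
\begin{align}\label{eqn:triad}
\dot X=\theta_{\bk\bl}YZ,\qquad\dot Y=\theta_{\bj\bl}XZ,\qquad\dot Z=-\theta_{\bj\bk}XY,
\end{align}
with all other coordinates held fixed. For the fourth, it is the negative of this field. The splitting consists of all the triads together with
\begin{align*}
V_{\mathrm{damp}}(q)=-\Lambda q,\qquad V_\ell(q)=\beta^\ell,\quad\ell=1,\ldots,\mathfrak{m}.
\end{align*}
Here the $\beta^\ell\in\R^d$ are fixed vectors, and $\Lambda$ multiplies $a_\bj$ and $b_\bj$ by $\lambda_\bj\geq0$. The set of damped modes is $\mathscr{D}=\{\bj:\lambda_\bj>0\}$. (Exchanging $\bj$ and $\bk$ produces the same triads. It does not matter below whether they are listed once or twice.)

\subsection{Statement of the main result}
Define quadratic forms in $q$ by
\begin{align*}
\Delta^1_{\bj\bk\bl}(q)&=\Big(\frac1{|\bj|^2}-\frac1{|\bk|^2}\Big)a_\bj^2-\Big(\frac1{|\bk|^2}-\frac1{|\bl|^2}\Big)a_\bl^2,\\
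\Delta^2_{\bj\bk\bl}(q)&=\Big(\frac1{|\bj|^2}-\frac1{|\bk|^2}\Big)a_\bj^2-\Big(\frac1{|\bk|^2}-\frac1{|\bl|^2}\Big)b_\bl^2.
\end{align*}
The following definition and assumption are those of \cite[Section 5.1]{HM}.

\begin{definition}
The set $\mathscr{F}$ of \emph{non-resonantly forced} modes consists of those $\bj$ for which some $\ell$ has this property: the numbers $a_\bj(\beta^\ell)$, $\Delta^1_{\bj\bk\bl}(\beta^\ell)$ and $\Delta^2_{\bj\bk\bl}(\beta^\ell)$ are all nonzero whenever $\bk,\bl\in\ZZ^2$, $\bl=\bj+\bk$ and $|\bk|\neq|\bj|$.
\end{definition}

Write $\mathscr{U}=\{(1,0),(0,1)\}$ and $\bn=(1,1)$.

\begin{assumption}\label{ass:DF}
We have $\mathscr{U}\subset\mathscr{F}$ and $(N,N)\in\mathscr{D}$, and at least one of the following holds:
\begin{itemize}
\item[(DF1)] $\mathscr{U}\subset\mathscr{D}$;
\item[(DF2)] $\mathscr{U}\cap\mathscr{D}\neq\emptyset$ and $\bn\in\mathscr{F}$.
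\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:euler}
Let $h>0$ and $\psi(t)=\log\max\{t,2\}$. Under Assumption~\ref{ass:DF} there are $c,C>0$ such that
\begin{align*}
\mathcal{P}H-H\leq-\frac{c}{\psi(H)}H+C\quad\text{on }\R^d.
\end{align*}
\end{theorem}

For $h\in(0,1)$ this is the main result of \cite{HM}. We will deduce it from the following estimate, in which $\Pi$ is the projection onto the damped modes.

\begin{proposition}\label{prop:enter}
Under Assumption~\ref{ass:DF} there are $c>0$ and $R\geq2$ such that, whenever $|q|\geq R$, some word $w$ not containing $\mathrm{damp}$ satisfies
\begin{align*}
\PP\big(|\Pi\Phi^w(q)|\geq c|q|,\ |\Phi^w(q)|\leq2|q|\big)\geq\frac{c}{\log|q|}.
\end{align*}
\end{proposition}

\subsection{Preliminary observations}
For $(\bj,\bk,\bl)\in\mathscr{I}$, set
\begin{align*}
s=\frac{\bj\cdot\bk^\perp}{4\pi}\neq0,\qquad\mu=\frac1{|\bj|^2}-\frac1{|\bk|^2},\qquad\nu=\frac1{|\bk|^2}-\frac1{|\bl|^2}.
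\end{align*}
Note that $\nu>0$, because $\bj\cdot\bk\geq0$. Since $\bj\cdot\bl^\perp=\bj\cdot\bk^\perp=-\bk\cdot\bl^\perp$, the system \eqref{eqn:triad} reads
\begin{align}\label{eqn:triad2}
\dot X=-s\nu YZ,\qquad\dot Y=s(\mu+\nu)XZ,\qquad\dot Z=-s\mu XY.
\end{align}
The coefficients sum to zero, so every triad conserves $|q|$. Hence Assumption~\ref{ass:gen} holds with $\star=\mathrm{damp}$ and $B=\max_\ell|\beta^\ell|$. We need two kinds of triads.

\emph{Rotations.} If $(\bj,\bk,\bl)=((1,0),(0,1),\bn)$, then $\mu=0$ and $|s\nu|=1/(8\pi)$. So $V_{a_\bj a_\bk a_\bn}$ rotates $(a_{(1,0)},a_{(0,1)})$ and $V_{b_\bj b_\bk a_\bn}$ rotates $(b_{(1,0)},b_{(0,1)})$, both with the constant angular speed $|a_\bn|/(8\pi)$.

\emph{Tops.} If $|\bj|<|\bk|$, then $\mu>0$, and the substitution
\begin{align}\label{eqn:scale}
x=s\sqrt{\mu(\mu+\nu)}\,X,\qquad y=-s\sqrt{\mu\nu}\,Y,\qquad z=s\sqrt{\nu(\mu+\nu)}\,Z
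\end{align}
turns \eqref{eqn:triad2} into \eqref{eqn:top}. Moreover,
\begin{align}\label{eqn:delta}
x^2-z^2=s^2(\mu+\nu)(\mu X^2-\nu Z^2).
\end{align}
The last factor is $\Delta^1_{\bj\bk\bl}(q)$ for $V_{a_\bj a_\bk a_\bl}$ and $\Delta^2_{\bj\bk\bl}(q)$ for $V_{a_\bj b_\bk b_\bl}$.

\subsection{The key lemmata}
The first lemma is the source of the logarithm in Theorem~\ref{thm:euler}.

\begin{lemma}[Energy transfer in a top]\label{lem:top}
Let $(x_t,y_t,z_t)$ solve \eqref{eqn:top}, with $|x_t|+|y_t|+|z_t|\leq M$ for all $t\geq0$. Suppose that $r=(x_0^2+y_0^2)^{1/2}$ and $\delta=|x_0^2-z_0^2|$ are positive, and put $L=1+\log(M^2/\delta)$. Then
\begin{align*}
\PP\big(|x_\tau|\geq r/2\big)\geq\frac{r}{9ML}\exp\Big(-\frac{3L}{hr}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Note that $r\leq M$ and $L\geq1$. Both $x^2+y^2$ and $x^2-z^2$ are conserved. From $|x+z|\,|x-z|=\delta$ we get $\delta/M\leq|x+z|\leq M$. The function $\phi=\log|x+z|$ therefore stays in an interval of length $L$, and $\dot\phi=y$ by \eqref{eqn:top}.

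By the mean value theorem, every interval $[t,t+2L/r]$ with $t\geq0$ contains a time $u$ with
\begin{align*}
|y_u|=\frac{|\phi_{t+2L/r}-\phi_t|}{2L/r}\leq\frac r2,\qquad\text{and hence}\qquad|x_u|\geq\frac{\sqrt3}{2}r.
\end{align*}
Since $|\dot x|=|yz|\leq rM$ and $\frac{\sqrt3}2-\frac13>\frac12$, we have $|x|\geq r/2$ throughout $[u,u+1/(3M)]$. This interval lies in $[t,t+3L/r]$, because $1/(3M)\leq L/r$. Now apply Lemma~\ref{lem:window} with $T=3L/r$ and $pT=1/(3M)$.
\end{proof}

The second lemma shows that the forcing keeps both $\delta$ and the rotation speed away from zero.

\begin{lemma}[Effect of the forcing]\label{lem:force}
Let $\mathscr{Q}$ be a finite set of quadratic forms on $\R^d$, each of which is nonzero at some $\beta^\ell$. There are $\epsilon,K>0$ such that, for every $q\in\R^d$, the point $q'=q+\sum_\ell\tau_\ell\beta^\ell$ satisfies
\begin{align*}
\PP\big(|q'-q|\leq K\text{ and }|Q(q')|\geq\epsilon\text{ for all }Q\in\mathscr{Q}\big)\geq\tfrac12.
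\end{align*}
\end{lemma}

\begin{proof}
Given $Q\in\mathscr{Q}$, choose $\ell$ with $Q(\beta^\ell)\neq0$ and condition on all the times except $\tau_\ell$. Then $Q(q')=Q(\beta^\ell)(\tau_\ell-t_1)(\tau_\ell-t_2)$ for some complex numbers $t_1,t_2$. If $|Q(q')|<\epsilon$, then $\tau_\ell$ is within $(\epsilon/|Q(\beta^\ell)|)^{1/2}$ of $\operatorname{Re}t_1$ or $\operatorname{Re}t_2$. The density of $\tau_\ell$ is at most $1/h$, so
\begin{align*}
\PP(|Q(q')|<\epsilon)\leq\frac4h\Big(\frac{\epsilon}{|Q(\beta^\ell)|}\Big)^{1/2}.
\end{align*}
Choose $\epsilon$ so that these bounds sum to at most $1/4$, and $K$ so that $\PP(\sum_\ell\tau_\ell|\beta^\ell|>K)\leq1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euler}}

\begin{proof}[Proof of Proposition~\ref{prop:enter}]
Let $\mathscr{Q}$ consist of the forms $\Delta^1_{\bj\bk\bl}$ and $\Delta^2_{\bj\bk\bl}$ with $(\bj,\bk,\bl)\in\mathscr{I}$, $\bj\in\mathscr{U}$ and $|\bk|>1$, together with the form $a_\bn^2$ if (DF2) holds. By Assumption~\ref{ass:DF}, Lemma~\ref{lem:force} applies and provides $\epsilon$ and $K$. Put $R=\max\{2,2K\sqrt d\}$.

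Let $|q|\geq R$, and choose $\bk$ and a coordinate $Y\in\{a_\bk,b_\bk\}$ with $|Y(q)|\geq|q|/\sqrt d$. The word $w$ begins with all the forcing fields $(1,\ldots,\mathfrak{m})$. With probability at least $1/2$, the resulting point $q'$ satisfies
\begin{align}\label{eqn:good}
|q'|\leq2|q|,\qquad|Y(q')|\geq\frac{|q|}{2\sqrt d},\qquad|Q(q')|\geq\epsilon\quad\text{for all }Q\in\mathscr{Q}.
\end{align}
Condition on such a $q'$. We complete $w$ with at most two triads, depending only on $Y$. They conserve the norm, so it remains to make some damped coordinate at least $c|q|$ in absolute value, with conditional probability at least $c/\log|q|$.

\emph{Case 1} ($\bk\in\mathscr{D}$). No triad is needed.

\emph{Case 2} ($\bk\in\mathscr{U}\setminus\mathscr{D}$). Here (DF2) holds, so the other mode of $\mathscr{U}$ is damped and $|a_\bn(q')|\geq\sqrt\epsilon$. Append the rotation which moves $Y$. By Lemma~\ref{lem:rot}, with probability at least $c$ its other coordinate, which is damped, ends up at least $|Y(q')|/2$ in absolute value.

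\emph{Case 3} ($\bk\notin\mathscr{U}\cup\mathscr{D}$). Then $|\bk|>1$ and $\bk\neq(N,N)$. If $\bk=\bn$, choose $\bj\in\mathscr{U}\cap\mathscr{D}$. Otherwise, choose $\bj=(0,1)$ if $k_1=N$ or $k_2=0$, and $\bj=(1,0)$ if not. In each case $\bl=\bj+\bk$ lies in $\ZZ^2$ and $\bj$ is not parallel to $\bk$, so $(\bj,\bk,\bl)\in\mathscr{I}$. Append the top $V_{a_\bj a_\bk a_\bl}$ if $Y=a_\bk$, and $V_{a_\bj b_\bk b_\bl}$ if $Y=b_\bk$. By \eqref{eqn:scale}, \eqref{eqn:delta} and \eqref{eqn:good}, Lemma~\ref{lem:top} applies with
\begin{align*}
M=C|q|,\qquad r\geq c|q|,\qquad\delta\geq c.
\end{align*}
Thus $L\leq C\log|q|$ and $L/r\leq C$. After this flow, then, $|a_\bj|\geq c|q|$ with probability at least $c/\log|q|$.

If $\bj\in\mathscr{D}$, we are done. If not, then $\bk\neq\bn$ by the choice of $\bj$, and $|\bl|>|\bk|\geq|\bn|$. So the top does not involve the mode $\bn$. In particular it is not one of the two rotations, and it has left $a_\bn$ unchanged. We may therefore finish as in Case 2, with $a_\bj$ in place of $Y$, losing only a constant factor in size and in probability.
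\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
For $|q|\geq R$, the word given by Proposition~\ref{prop:enter} satisfies
\begin{align*}
P_w\Gamma(q)\geq\frac{c|q|}{\log|q|}\geq\frac{cH(q)}{2\psi(H(q))},
\end{align*}
and Proposition~\ref{prop:drift} gives the claimed bound at $q$. For $|q|<R$, the function $H/\psi(H)$ is bounded, so the claim follows from $\mathcal{P}H\leq H+mBh$ after enlarging $C$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:enter} also yields the entrance estimate of \cite[Section 5.1]{HM}. For a suitable $\eta>0$, the trajectory along $w$ visits the region $\{x:|\Pi x|^2\geq\eta|x|^2\}$ with probability at least $c/\log|q|$. For each $k$ up to the length of $w$, the random ordering begins with the first $k$ letters of $w$ followed by $\mathrm{damp}$ with probability at least $1/m!$. Summing over the index $k$ of the first visit shows that, with probability at least $c/(m!\log|q|)$, the first entrance to this region is immediately followed by damping.
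\end{remark}

\end{document}
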